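\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\LP}{\mathsf{L}^{+}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\DS}{\mathsf{DSPACE}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\hnn}{\mathrm{hnn}}
\newcommand{\am}{\mathrm{am}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\ov}[1]{\overline{#1}}

\title{Finite edge groups and the space complexity of word and conjugacy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free products and graph products preserve solvability of the word problem
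in logarithmic space. We show that splittings over finite subgroups behave
quite differently. There is a finitely presented group with logspace word
problem and an HNN-extension of it, over subgroups of order two, whose word
problem is solvable in space $\log^{1+\varepsilon}n$ for every
$\varepsilon>0$ if and only if all problems in $\NC$ are. The same holds for an
amalgamated product with a group of order eight. We also prove,
unconditionally, that $\Theta(\log n/\log\log n)$ rounds of queries to the
vertex groups are sufficient, and in general necessary, for the word problem
and for conjugacy of non-elliptic elements in graphs of groups with finite
edge groups.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Amalgamated products and HNN-extensions are the basic tools for reducing
algorithmic questions about a group to questions about smaller groups.
Among them, splittings over finite subgroups are usually considered
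harmless. Britton reduction solves the word problem with polynomially many
calls to the vertex groups, and even compressed word problems transfer in
polynomial time \cite{HL}. Conjugacy of non-elliptic elements comes down to a
cyclic permutation followed by conjugation by an element of an edge group.
Diekert, Duncan and Myasnikov \cite{DDM} derived criteria of this kind from
rewriting on cyclic words, in the general setting of pregroups, and obtained
from them a simple linear time algorithm for virtually free groups.

Below polynomial time much less is known. Word problems of linear groups are
solvable in logarithmic space \cite{LZ,Simon}. Waack \cite{Waack81} showed that free
products preserve this property, and Diekert and Kausch \cite{DK} extended
this to graph products and to the conjugacy problem. Wei{\ss} \cite{Weiss}
treated generalised Baumslag--Solitar groups. Waack \cite{Waack90} also proved
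that, when the stable letter centralises the associated subgroup, the word
problem of an HNN-extension is $\NC^1$-reducible to the word and membership
problems in the base and the word problem of a free group. Lohrey
\cite[Section~1]{Lohrey} points out that it is not clear whether this
extends to other HNN-extensions.

In this paper we determine the cost of a splitting over finite subgroups.
Write $\LP$ for the class of problems solvable in space
$O(\log^{1+\varepsilon}n)$ for every $\varepsilon>0$. We construct a finitely
presented group $B$ with logspace word problem, containing involutions $a$
and $z$, such that
\[
G=\langle B,t\mid tzt^{-1}=a\rangle \qquad\text{satisfies}\qquad
\WP(G)\in\LP\iff \NC\subseteq\LP
\]
(Theorem~\ref{thm:main}). These conditions are also equivalent to the closure
of the class of groups with word problem in $\LP$ under all finite graphs of
groups with finite edge groups. Thus a logspace transfer theorem for edge
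groups of order two would lower the exponent in Savitch's theorem for $\mathsf{NL}$ from $2$ to
$1+\varepsilon$, and would separate $\mathsf P$ from $\mathsf{PSPACE}$. The
general upper bound is $O(\log^2 n)$. Any smaller exponent, for this one group
$G$, would give a polynomial improvement of the simulation of circuit depth
by space \cite{Borodin}.

These statements are conditional. This cannot be avoided at present, since
$\WP(G)\notin\LS$ would imply $\LS\neq\NC$. For reductions, on the other hand,
we obtain an unconditional and sharp answer. A polynomial time algorithm
needs $O(\log n/\log\log n)$ rounds of parallel queries to the vertex groups,
and there is a solvable group with decidable word problem for which this is
optimal (Theorem~\ref{thm:rounds}). In particular Waack's $\NC^1$-reduction
does not extend even to associated subgroups of order two. All these results
apply also to conjugacy of non-elliptic elements. They do not decide whether
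hyperbolic groups have logspace word problem, a question recorded in
\cite{LLTX}.

The idea is as follows. In the base group a commutator evaluates a given
language on bits which are presented as powers of $a$, and returns the
answer as a power of $z$. Each bit is written only a bounded number of times,
however often a machine would have to read it. The stable letter turns
answers into new input bits. Several ingredients are borrowed: computing by
nested commutators from Barrington \cite{Barrington}, central extensions
encoding arbitrary sets from Hall \cite{Hall}, the simulation of machines by
affine maps from Aanderaa and Cohen \cite{AC}, the colouring of stable letters
from \cite{Waack90,DK,Weiss}, and the adversary argument for iterated functions
from relativised circuit complexity \cite{ACN}.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and
Section~\ref{sec:upper} contains the upper bounds. In Section~\ref{sec:eval} we
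say what it means for a group to evaluate a language, and show how a finite
edge group iterates such evaluations. The group $B$ is constructed in
Section~\ref{sec:fp}. The two main theorems are proved in
Sections~\ref{sec:rounds} and~\ref{sec:space}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Space and circuits}
Logarithms are to base $2$. We write $\LS=\DS(\log n)$ and
\[\LP=\bigcap_{\varepsilon>0}\DS(\log^{1+\varepsilon}n).\]
The class $\NC^j$ consists of the languages with logspace-uniform circuits of
polynomial size, fan-in two and depth $O(\log^j n)$, and $\NC=\bigcup_j\NC^j$.
We have $\LS\subseteq\mathsf{NL}\subseteq\NC^2$ and $\NC^j\subseteq\DS(\log^j n)$.
Space-bounded transducers are composed in the usual way, by recomputing
output symbols on demand. Thus a chain of $T$ transducers, each using space
$s$ and producing an output of length $2^{O(s)}$, can be run in space $O(Ts)$.
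Padded inputs are handled likewise and never written down.

The word problem of a finitely generated group $G$ is denoted by $\WP(G)$. The
word problem of the free group of rank two is in $\LS$ \cite{LZ}. By the
substitution $x_i\mapsto p^iqp^{-i}$, the same holds for words in letters
$x_1,\ldots,x_n$, where $n$ is bounded by the input length.

A \emph{round} of an oracle algorithm is a list of queries which are submitted
together, before any of them is answered. For a statement $\Phi$ we let
$[\Phi]$ be $1$ if $\Phi$ is true and $0$ otherwise.

\subsection{Graphs of groups and reduced paths}
We refer to \cite{Serre,LS} for this material. A graph of groups has a finite
connected underlying graph, in which every edge $e$ has an inverse $\ov e$. Each
vertex carries a finitely generated group. For each edge $e$ we are given a
subgroup $C_e$ of the group at the terminus of $e$ and an isomorphism
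$\varphi_e:C_e\to C_{\ov e}$, with $\varphi_{\ov e}=\varphi_e^{-1}$. When the
\emph{edge groups} $C_e$ are finite we include their elements among the
generators of the vertex groups.

A \emph{path} is a word $g_0e_1g_1\cdots e_mg_m$, where $e_1\cdots e_m$ is an
edge path and the \emph{syllables} $g_i$ are words over the generators of the
appropriate vertex groups. Paths are subject to the relations of the vertex
groups and the relations $ec\,\ov e=\varphi_e(c)$, for $c\in C_e$. The closed
paths at a base vertex form the fundamental group, and words over its
generators are converted to paths by substitution. A factor $eg\,\ov e$ with
$g\in C_e$ is a \emph{pinch}, and a path without pinches is \emph{reduced}. By
Britton's lemma, a reduced path with $m\geq1$ is not equal to any element of a
vertex group.

The fundamental group acts on the Bass--Serre tree, and a path from the base
vertex traces a walk from the base vertex $o$ of this tree. Two paths $p$ and
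$p'$ ending with the letter $e$ end along the same oriented edge of the tree
exactly when $p^{-1}p'\in C_e$. An element is \emph{elliptic} if it fixes a
vertex. Otherwise it acts as a translation on a line, its axis. The
\emph{non-elliptic conjugacy problem} is the conjugacy problem restricted to
inputs which are not elliptic.

\section{Algorithms for finite edge groups}\label{sec:upper}
In this section $G$ is the fundamental group of a graph of groups with finite
edge groups.

\subsection{From the word problem to conjugacy}
The following is the classical conjugacy criterion (compare \cite{DDM}), in a
form which requires no preliminary cyclic reduction.

\begin{lemma}\label{lem:conj}
Let $u$ and $v$ be closed paths representing conjugate non-elliptic elements.
Then $u=gvg^{-1}$ for some $g=pcq^{-1}$, where $p$ and $q$ are prefixes of $u$ and
$v$, respectively, both ending with the same edge $e$, and $c\in C_e$.
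\end{lemma}
\begin{proof}
The geodesic from $o$ to $uo$ contains a fundamental segment of the axis of
$u$. The walk traced by $u$ crosses every edge of this segment in the positive
direction, and the same is true for $v$. Let $q$ be a prefix of $v$ ending along
a positive edge $\epsilon$ of the axis of $v$, and let $u=gvg^{-1}$. Then
$g\epsilon$ is a positive edge of the axis of $u$. Replacing $g$ by $u^jg$ we may
assume that it lies in the fundamental segment. So some prefix $p$ of $u$
ends along $g\epsilon$, and $p^{-1}gq\in C_e$.
\end{proof}

Hence an instance of the non-elliptic conjugacy problem of length $n$ is a
disjunction of $O(n^2)$ instances of the word problem of length $O(n)$. These
can be listed in logarithmic space.

\subsection{Multiplying reduced paths}
Let $u=g_0e_1\cdots e_mg_m$ and $v=h_0f_1\cdots f_lh_l$ be reduced paths such
that $uv$ is a path. We compute a reduced path for $uv$ by the following
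\emph{scan}. Start with $j=0$ and $c_0$ empty. As long as $j<\min\{m,l\}$,
$f_{j+1}=\ov{e_{m-j}}$ and $g_{m-j}c_jh_j\in C_{e_{m-j}}$, put
\[c_{j+1}=\varphi_{e_{m-j}}(g_{m-j}c_jh_j)\]
and increase $j$. When the scan stops, output
\[g_0e_1\cdots e_{m-j}\,(g_{m-j}c_jh_j)\,f_{j+1}\cdots f_lh_l.\]
This path is reduced, and as a word it is no longer than $uv$. Each test in the
scan amounts to a bounded number of instances of the word problem in a vertex
group. Apart from these tests the scan needs only logarithmic space.

\begin{proposition}\label{prop:space}
The following hold for the word problem, and for the non-elliptic conjugacy
problem, of $G$.
\begin{enumerate}
\item If the vertex groups have word problem in $\LS$, then both problems lie in
$\NC$ and in $\DS(\log^2n)$.
\item If the vertex groups have word problem in $\LP$, and $\NC\subseteq\LP$,
then both problems lie in $\LP$.
\end{enumerate}
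\end{proposition}
\begin{proof}
By Lemma~\ref{lem:conj} it suffices to treat the word problem. Cut a path of
length $n$ into its letters, which are reduced paths. In one \emph{stage} we
multiply the current paths in pairs. After $\lceil\log n\rceil$ stages a single
reduced path remains, and Britton's lemma applies. The total length never
increases. In the first case every stage is a logspace transduction, and the
assertion follows.

In the second case fix a rational $\delta>0$ and pad the input to length
$n'=2^{\lceil\log^{1+\delta}n\rceil}$. Every stage now runs in space $O(\log n')$,
so the padded problem lies in $\NC$. By hypothesis it can be solved in space
$O(\log^{1+\delta}n')=O(\log^{(1+\delta)^2}n)$, and $\delta$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:rounds}
The word problem and the non-elliptic conjugacy problem of $G$ can be solved in
polynomial time with $O(\log n/\log\log n)$ rounds of queries to the word
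problems of the vertex groups.
\end{proposition}
\begin{proof}
Again it suffices to treat the word problem. Put $k=\lceil\log n\rceil$. We show
that $k$ reduced paths of total length at most $n$ can be multiplied in two
rounds. Doing this in parallel for consecutive groups of $k$ paths, we finish
after $\lceil\log n/\log k\rceil$ repetitions and one last query.

Call the syllables of the given paths \emph{old}. In the first round ask whether
$gch=c'$, for all old syllables $g,h$ belonging to a common vertex group and all
elements $c,c'$ of the edge groups at that vertex. Now consider multiplying the
paths from left to right by scans. Each scan creates exactly one \emph{new}
syllable. Each test involves a syllable $g$ of the accumulated product and an
old syllable $h$. If $g$ is old, then the outcome is known. If $g$ is new, then
it disappears after the test: either it is removed with a pinch, or the scan
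stops and it is absorbed into the next new syllable. So fewer than $k$ tests have
unknown outcome, whatever these outcomes are.

A test has at most $b$ outcomes, for a constant $b$. Following all
possibilities gives a tree with at most $b^{k}=n^{O(1)}$ nodes. We construct this
tree and submit all its tests in the second round. The answers single out the
correct branch.
\end{proof}

\begin{remark}\label{rem:rf}
Suppose that each vertex group has a finite quotient into which its edge groups
embed. Then $G$ maps onto a virtually free group, injectively on edge groups.
The preimage of a free subgroup of finite index is a free product of a free
group and finitely many groups isomorphic to finite index subgroups of vertex
groups. Since finite extensions preserve logspace word problems,
\cite{Waack81} shows that $G$ inherits this property from its vertex groups.
So the hard examples cannot be expected among residually finite vertex groups.
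\end{remark}

\section{Groups which evaluate a language}\label{sec:eval}
\subsection{Iterated evaluation}
Let $H$ be a finitely generated group with distinct involutions $a$ and $z$,
where $z$ is central. Then $C=\langle a,z\rangle$ is a Klein four-group. Let
$D=C\rtimes\langle t\rangle$ be the dihedral group of order eight in which the
involution $t$ interchanges $a$ and $z$. We put
\[H^{\hnn}=\langle H,t\mid tzt^{-1}=a\rangle\qquad\text{and}\qquad H^{\am}=H*_CD.\]
Both groups contain $H$ and satisfy $tzt^{-1}=a$.

\begin{definition}\label{def:eval}
We say that $H$ \emph{evaluates} the language $F\subseteq\{0,1\}^+$ if there are
words $\Gamma_m(X_1,\ldots,X_m)$, for $m\geq1$, over the generators of $H$, their
inverses and variables $X_1,\ldots,X_m$, with the following properties.
\begin{enumerate}
\item $\Gamma_m$ has length $O(m)$ and can be computed in space $O(\log m)$.
\item Each variable occurs at most $8$ times in $\Gamma_m$.
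\item $\Gamma_m(a^{y_1},\ldots,a^{y_m})=z^{[y\in F]}$ in $H$, for all
$y=y_1\cdots y_m\in\{0,1\}^m$.
\end{enumerate}
\end{definition}

An \emph{iteration} of width $k$ and depth $d$ consists of a string
$y^{(0)}\in\{0,1\}^k$ and binary strings $P_{j,i}$, for $1\leq j\leq d$ and
$1\leq i\leq k$. Relative to $F$ it determines strings $y^{(j)}\in\{0,1\}^k$ by
\[y^{(j)}_i=[\,P_{j,i}\,y^{(j-1)}\in F\,].\]
Its \emph{value} is the bit $y^{(d)}_1$.

\begin{lemma}\label{lem:iter}
Suppose that $H$ evaluates $F$. Given an iteration of width $k$ and depth $d$,
with $|P_{j,i}|+k\leq N$ for all $i,j$, one can compute in space
$O(\log N+d\log 8k)$ a word $w$ of length $O(N(8k)^d)$ such that
\[w=a^b\quad\text{in both } H^{\hnn}\text{ and }H^{\am},\]
where $b$ is the value of the iteration. The word $w$ depends on the iteration
and on the words $\Gamma_m$ only.
\end{lemma}
\begin{proof}
Let $w_{0,i}$ be $a$ or the empty word, according as $y_i^{(0)}$ is $1$ or $0$. If
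$P_{j,i}=p_1\cdots p_l$, put
\[w_{j,i}=t\;\Gamma_{l+k}(a^{p_1},\ldots,a^{p_l},w_{j-1,1},\ldots,w_{j-1,k})\;t^{-1}.\]
By induction $w_{j,i}$ represents $a^{y_i^{(j)}}$, and we take $w=w_{d,1}$. If
$\lambda_j$ is the maximal length at level $j$, then
$\lambda_j\leq O(N)+8k\lambda_{j-1}$. This gives the bound on $|w|$.

Print $w$ by depth-first traversal. For each suspended call it suffices to
record which of its at most $8k$ occurrences of words of the previous level is
being expanded. This record determines the index $i$ of the next call, and the
point at which the suspended call resumes. Only the active call needs a
pointer of $O(\log N)$ bits.
\end{proof}

The same words give instances of the conjugacy problem.

\begin{lemma}\label{lem:ta}
In $H^{\hnn}$ the elements $t$ and $ta$ are non-elliptic and not conjugate.
\end{lemma}
\begin{proof}
Both have exponent sum $1$ in $t$, so they are non-elliptic. If they were
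conjugate, then Lemma~\ref{lem:conj} would give $ta=gtg^{-1}$ with
$g\in t\langle z\rangle t^{-1}=\{1,a\}$. But $ta$ is equal neither to $t$ nor to
$ata=tza$.
\end{proof}

So, in the situation of Lemma~\ref{lem:iter}, the value is $0$ if and only if
$w=1$, and this happens if and only if $tw$ is conjugate to $t$ in $H^{\hnn}$.

\subsection{A solvable example}
Every language can be evaluated by a variant of Hall's groups \cite{Hall}.

\begin{proposition}\label{prop:hall}
For every $F\subseteq\{0,1\}^+$ there is a solvable group $A_F$, generated by
$a,s,x,z$, which evaluates $F$ by means of words $\Gamma_m$ independent of $F$.
Whether a word of length $n$ is trivial in $A_F$ can be computed from the values
$[y\in F]$ for at most $n^2$ strings $y$. These strings have length at most $n$
and are computable from the word alone.
\end{proposition}
\begin{proof}
Let $Q=\langle a\rangle\wr\langle s\rangle$ be the lamplighter group
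$(\ZZ/2)\wr\ZZ$. For $y\in\{0,1\}^m$ with $m\geq 1$ put
$g(y)=a^{y_1}s\cdots a^{y_m}s$. These elements are distinct and have positive
exponent sum in $s$. Define $f:Q\to\FF_2$ by $f(g(y))=[y\in F]$, and $f=0$
elsewhere. Let $\beta$ be the bilinear form on $\FF_2[Q]$ with
$\beta(q,q')=f(q^{-1}q')$ for $q,q'\in Q$. Make $\FF_2[Q]\times\FF_2$ into a group
$M$ by
\[(v,\epsilon)(v',\epsilon')=(v+v',\,\epsilon+\epsilon'+\beta(v,v')).\]
As $\beta$ is invariant under left translation, we may form $A_F=M\rtimes Q$. Let
$z=(0,1)$ and $x_q=(q,0)$, and put $x=x_1$. Then $x_q=qxq^{-1}$ is an involution,
$z$ is central, and
\begin{equation}\label{eq:hall}
x_{q_1}\cdots x_{q_l}=\Bigl(\sum_iq_i,\ \sum_{i<j}f(q_i^{-1}q_j)\Bigr).
\end{equation}
Any word can be rewritten as $z^\epsilon x_{q_1}\cdots x_{q_l}q$, where the $q_i$
and $q$ are the images in $Q$ of prefixes. So \eqref{eq:hall} gives the assertion
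on the word problem. For $g=g(y)$ it also gives
\[(xgxg^{-1})^2=x_1x_gx_1x_g=z^{3f(g)+f(g^{-1})+2f(1)}=z^{[y\in F]}.\]
Spell $g$ as $X_1s\cdots X_ms$ and $g^{-1}$ as $s^{-1}X_m\cdots s^{-1}X_1$ to obtain
$\Gamma_m$.
\end{proof}

\section{A finitely presented example}\label{sec:fp}
The aim of this section is to prove the following.

\begin{theorem}\label{thm:fp}
Every language $F\subseteq\{0,1\}^+$ in $\LS$ is evaluated by a finitely
presented group $B$ with $\WP(B)\in\LS$.
\end{theorem}

The group is built by three layers of HNN-extensions, none of which is allowed
to increase the space needed for the word problem.

\subsection{Two transfer lemmas}
The first lemma is the colouring argument of \cite{Weiss}, in abstract form.

\begin{lemma}\label{lem:colour}
Let $P'=\langle P,t_1,\ldots,t_p\mid t_ict_i^{-1}=\varphi_i(c),\ c\in C_i\rangle$ be
an HNN-extension of a finitely generated group $P$, and let $\theta$ be a
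homomorphism on $P'$ which is injective on $P$. Suppose that the conditions
$\theta(w)=1$ and $\theta(w)\in\theta(C_i)$ can be tested in logarithmic space, for
words $w$ over the generators of $P'$. Then $\WP(P')$ and membership in $P$ are
in $\LS$.
\end{lemma}
\begin{proof}
To an occurrence of $t_i$ in $w$ assign the prefix $q$ ending just after it, and
to an occurrence of $t_i^{-1}$ the prefix $q$ ending just before it. Colour the
occurrence with the pair $(i,\theta(q)\theta(C_i))$. Delete the letters from $P$
and read what remains as a word $\hat w$ in the free group on the colours.
Colours can be compared in logarithmic space, and each can be named by the
position of its first occurrence.

In a factor $t_igt_i^{-1}$, with $g$ a word over $P$, the two colours agree if and
only if $\theta(g)\in\theta(C_i)$, that is, $g\in C_i$. In $t_i^{-1}gt_i$ they agree
if and only if $g\in\varphi_i(C_i)$. So two adjacent letters of $\hat w$ cancel
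exactly when they bound a pinch. Removing a pinch does not alter the other
colours. By Britton's lemma, $w\in P$ if and only if $\hat w$ is freely trivial.
In that case $w=1$ if and only if $\theta(w)=1$.
\end{proof}

The second lemma adds a central twist to a theorem of Waack \cite{Waack90}.
Given a subgroup $J\leq P$ and a homomorphism $\chi:J\to\ZZ/2$, let
$\langle z\rangle$ be of order two and put
\[P_\chi=\langle P\times\langle z\rangle,\ \kappa\mid
\kappa z\kappa^{-1}=z,\ \ \kappa h\kappa^{-1}=hz^{\chi(h)}\ \ (h\in J)\rangle.\]
This is an HNN-extension of $P\times\langle z\rangle$, and it is finitely presented
if $P$ is finitely presented and $J$ is finitely generated. Comparing
presentations we see that
\begin{equation}\label{eq:semi}
P_\chi/\langle z\rangle=\langle P,\kappa\mid [\kappa,J]=1\rangle=F(P/J)\rtimes P.
\end{equation}
Here $F(P/J)$ is the free group on the set of left cosets, and $p\kappa p^{-1}$ is
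the basis element corresponding to $pJ$.

\begin{lemma}\label{lem:twist}
If $\WP(P)$, membership in $J$, and the map $\chi$ are computable in logarithmic
space, then $P_\chi$ and $P_\chi/\langle z\rangle$ have word problem in $\LS$.
\end{lemma}
\begin{proof}
Put $\kappa_p=p\kappa p^{-1}$. A word $w$ can be rewritten as
$z^\epsilon\kappa_{p_1}^{\pm1}\cdots\kappa_{p_l}^{\pm1}p$, where the $p_i$ and $p$ are
obtained from prefixes of $w$ by deleting $z$ and $\kappa^{\pm1}$. Let $\nu(i)$ be
the least index such that $h_i=p_{\nu(i)}^{-1}p_i\in J$. Then
$\kappa_{p_i}=\kappa_{p_{\nu(i)}}z^{\chi(h_i)}$. Therefore $w=z^{\epsilon'}Up$, where
$\epsilon'=\epsilon+\sum_i\chi(h_i)$ and $U$ is a word in elements $\kappa_{p_\nu}$
belonging to distinct cosets. By \eqref{eq:semi} we have $w\in\langle z\rangle$ if
and only if $p=1$ and $U$ is freely trivial, and then $w=z^{\epsilon'}$. All these
computations take logarithmic space.
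\end{proof}

\subsection{From automata to affine maps}
Every language in $\LS$ is decided by a deterministic two-way finite automaton
with several read-only heads \cite{Hartmanis}. Fix one for $F$, with $h$ heads.
We may assume that each head sits between two cells and sees both of them, a
blank being seen beyond either end of the input. All heads start at the left
end. A step changes the state and moves at most one head across a non-blank
cell. The states are numbered by integers, the initial state is $0$, and on every
input the automaton halts in one of two final states, $\acc$ and $\rej$.

We give each head its own copy of the tape, written in base $5$. The digits $1$
and $3$ stand for the bits $0$ and $1$, and the digits $0,2,4$ count as blanks. A
\emph{configuration} is any vector
\[v=(q,\xi_1,\eta_1,\ldots,\xi_h,\eta_h)\in E=\ZZ^{2h+1}.\]
The $5$-adic digits of $\xi_j$ and $\eta_j$ are the cells to the left and to the
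right of head $j$, the least significant digits being next to the head. Let
$u\in E$ have all $\eta_j=1$ and all other coordinates $0$. The initial
configuration for $y\in\{0,1\}^m$ is
\begin{equation}\label{eq:start}
v(y)=\sum_{i=1}^m(1+2y_i)\,5^{\,i-1}\,u.
\end{equation}

A \emph{rule} is a partial map
\[\alpha+L\longrightarrow\beta+\Delta L,\qquad v\longmapsto\beta+\Delta(v-\alpha),\]
where $\alpha,\beta\in E$, the matrix $\Delta$ is diagonal with entries in
$\{1,5,1/5\}$, and $L$ and $\Delta L$ are subgroups of $E$. We use finitely many
rules, of two kinds.
\begin{enumerate}
\item \emph{Transitions.} For each non-final state and each choice of the $2h$
visible digits for which the automaton has a step, there is one rule, with
$L=0\times(5\ZZ)^{2h}$. The vector $\alpha$ consists of the state and these digits,
and the rule performs the step. For example, moving head $j$ to the right across
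$\delta\in\{1,3\}$ replaces $(\xi_j,\eta_j)$ by $(5\xi_j+\delta,(\eta_j-\delta)/5)$. No
rule moves a head across a blank.
\item \emph{Erasures.} For each final state $q$ and each of the $2h$ tape
coordinates there is a rule, with $L=0\times\ZZ^{2h}$, $\Delta=1$ and
$\alpha=(q,0,\ldots,0)$, which adds $1$ to that coordinate.
\end{enumerate}

Let $\approx$ be the equivalence relation on $E$ generated by the rules. At most
one transition applies to a configuration. Say that $v$ has \emph{outcome} $\acc$
or $\rej$ if successive transitions lead from $v$ to that state; otherwise $v$
has no outcome. Put $v_\acc=(\acc,0,\ldots,0)$ and $v_\rej=(\rej,0,\ldots,0)$.

\begin{lemma}\label{lem:outcome}
For $q\in\{\acc,\rej\}$ we have $v\approx v_q$ if and only if $v$ has outcome $q$.
The outcome of an arbitrary $v\in E$, written in base $5$, can be computed in
logarithmic space.
\end{lemma}
\begin{proof}
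The two ends of a rule have the same outcome, or both have none, and erasures
connect all configurations with a given final state. This proves the first
assertion.

The $5$-adic digits of an integer are eventually all $0$ or all $4$, and these
digits are blanks. So if $v$ is written with $n$ digits, each head stays within
distance $O(n)$ of its starting point. Transitions do not change the tapes.
Hence we can simulate the run by storing the state and the displacements of the
heads. After $n^{O(1)}$ steps it has stopped or entered a cycle.
\end{proof}

\subsection{From affine maps to double cosets}
Number the rules as $(\alpha_i,\beta_i,L_i,\Delta_i)$, for $1\leq i\leq p$. Let
$V=E\rtimes\langle a\rangle$, where the involution $a$ acts by $v\mapsto-v$, and put
\[\Lambda=\langle V,\tau,r_1,\ldots,r_p\mid \tau v\tau^{-1}=5v\ \ (v\in E),\quad
r_ivr_i^{-1}=\Delta_iv\ \ (v\in L_i)\rangle.\]
This is a finitely presented HNN-extension of $V$. Inside $\Lambda$, products of
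elements of $E$ are sums of vectors.

\begin{lemma}\label{lem:lambda}
The word problem of $\Lambda$ and membership in $E$ are in $\LS$. If a word
represents an element of $E$, then its coordinates can be computed in base $5$
in logarithmic space.
\end{lemma}
\begin{proof}
Map $\Lambda$ to the affine group of $\mathbb{Q}^{2h+1}$, by letting $E$ act by
translations and sending $a$, $\tau$ and $r_i$ to the linear maps $-1$, $5$ and
$\Delta_i$. This homomorphism $\theta$ is injective on $V$.

Take the unit vectors as generators of $E$. For a word of length $n$, the linear
part of its image is diagonal, with entries $\pm5^e$ where $|e|\leq n$. Each
coordinate of the translation part is a sum of at most $n$ numbers of this form.
The signs and exponents are found by counting letters. The digits of the sum
are found from the least significant one upwards, with a carry of $O(\log n)$
bits. So the tests required in Lemma~\ref{lem:colour} take logarithmic space, and
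that lemma gives the result.
\end{proof}

Put $s_i=\beta_i^{-1}r_i\alpha_i$, and let
\[R=\langle r_1,\ldots,r_p\rangle,\qquad S=\langle s_1,\ldots,s_p\rangle.\]
Killing $V$ and $\tau$ defines a homomorphism $\pi$ from $\Lambda$ onto the free group
on the $r_i$, and $\pi(s_i)=r_i$. So $R$ is that free group, and $\pi$ restricts to an
isomorphism $S\to R$. Let $\sigma:R\to S$ be its inverse. On words, both $\pi$ and
$\sigma$ are substitutions. As
\[\gamma\in R\iff\gamma=\pi(\gamma)\qquad\text{and}\qquad
\gamma\in S\iff\gamma=\sigma\pi(\gamma),\]
membership in $R$ and in $S$ is in $\LS$.

\begin{lemma}\label{lem:dc}
For $v,v'\in E$ we have $v'\in RvS$ if and only if $v\approx v'$.
\end{lemma}
\begin{proof}
We have $r_ivs_i^{-1}=r_i(v-\alpha_i)r_i^{-1}\beta_i$. This word contains a pinch
exactly when the $i$th rule applies to $v$, and it then represents the image of
$v$ under the rule. In the same way $r_i^{-1}vs_i$ corresponds to the inverse of
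the rule. Hence $v\approx v'$ implies $v'\in RvS$.

Conversely, let $v'=\rho v\rho'$ with $\rho\in R$ and $\rho'\in S$. Applying $\pi$ we find
$\rho'=\sigma(\rho)^{-1}$. Write $\rho$ as a freely reduced word. If it is empty then
$v=v'$. Otherwise $\rho v\sigma(\rho)^{-1}$ contains a pinch, by Britton's lemma. Its
sequence of stable letters is $\rho\rho^{-1}$, so the pinch is at the centre. Removing
it applies a rule or its inverse to $v$ and shortens $\rho$. The result follows by
induction.
\end{proof}

\begin{lemma}\label{lem:orbit}
The double cosets $Rv_\acc S$ and $Rv_\rej S$ are distinct, and membership in each
of them is in $\LS$.
\end{lemma}
\begin{proof}
They are distinct by Lemmas~\ref{lem:outcome} and~\ref{lem:dc}. Let $\gamma$ be a word.
We claim that $\gamma\in RES$ if and only if there is a factorisation
$\gamma=\gamma_1\gamma_2$, as words, such that
\begin{equation}\label{eq:split}
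v=\pi(\gamma_1)^{-1}\,\gamma\;\bigl(\sigma\pi(\gamma_2)\bigr)^{-1}\in E.
\end{equation}
The condition is clearly sufficient. Suppose that $\gamma\in RES$, and let $o$ be the
vertex of the Bass--Serre tree of $\Lambda$ with stabiliser $V$. The vertices $r_io$
and $s_io$ are adjacent to $o$. Therefore $Ro$ and $\gamma So$ are the vertex sets of
subtrees, containing $o$ and $\gamma o$ respectively. By assumption they have a
common vertex. The median of this vertex, $o$ and $\gamma o$ is a common vertex lying
on the geodesic from $o$ to $\gamma o$. So it is of the form $\gamma_1o$, for a prefix
$\gamma_1$ of the word $\gamma=\gamma_1\gamma_2$.

It follows that $\gamma_1\in RV$ and $\gamma_2\in VS$. Applying $\pi$ identifies the
factors in $R$ and $S$ as $\pi(\gamma_1)$ and $\sigma\pi(\gamma_2)$, so the element $v$ of
\eqref{eq:split} lies in $V$. Counting the letter $a$ modulo $2$ is a homomorphism
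which vanishes on $R$, $E$ and $S$, and hence on $v$. Thus $v\in E$, proving the claim.

Now try all factorisations, using Lemma~\ref{lem:lambda}. If none satisfies
\eqref{eq:split}, then $\gamma$ lies in neither double coset. Otherwise $\gamma\in RvS$, and
by Lemmas~\ref{lem:outcome} and~\ref{lem:dc} it remains to compute the outcome of
$v$.
\end{proof}

\subsection{\texorpdfstring{The group $B$}{The group B}}
\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Let
\[K=\langle\Lambda,x\mid[x,S]=1\rangle=F(\Lambda/S)\rtimes\Lambda.\]
It is finitely presented, and $\WP(K)\in\LS$ by Lemma~\ref{lem:twist}. Write
$x_\gamma=\gamma x\gamma^{-1}$ for the basis element corresponding to $\gamma S$. Let
$O_\acc$ and $O_\rej$ be the $R$-orbits of $v_\acc S$ and $v_\rej S$ in $\Lambda/S$. They are
disjoint, by Lemma~\ref{lem:orbit}. Put
\[J=\langle r_1,\ldots,r_p,\ x_{v_\acc},\ x_{v_\rej}\rangle=F(O_\acc\cup O_\rej)\rtimes R.\]
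Since $R$ preserves both orbits, there is a homomorphism $\chi:J\to\ZZ/2$ which is $1$
on $O_\acc$ and $0$ on $O_\rej$ and on $R$.

A word $w$ over the generators of $K$ can be rewritten as
$x_{\gamma_1}^{\pm1}\cdots x_{\gamma_l}^{\pm1}\gamma$, where the $\gamma_i$ and $\gamma$ are
obtained from prefixes by deleting $x^{\pm1}$. It represents an element of $J$ if
and only if two conditions hold: $\gamma\in R$, and deleting the factors
$x_{\gamma_i}^{\pm1}$ with $\gamma_iS\notin O_\acc\cup O_\rej$ does not change the element
represented. In that case $\chi(w)$ is the number of $i$ with $\gamma_iS\in O_\acc$,
modulo $2$. By Lemma~\ref{lem:orbit}, membership in $J$ and the map $\chi$ are computable
in logarithmic space.

Let $B=K_\chi$. It is finitely presented, and $\WP(B)\in\LS$ by Lemma~\ref{lem:twist}.
The elements $a$ and $z$ are distinct involutions of $B$, and $z$ is central.

It remains to construct $\Gamma_m$. For a bit $b$ we have $u^2a^bu^{-1}a^b=u^{1+2b}$.
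So, by \eqref{eq:start}, the word
\[g=(u^2X_1u^{-1}X_1\tau)\cdots(u^2X_mu^{-1}X_m\tau)\,\tau^{-m}\]
represents $v(y)$ when $X_i=a^{y_i}$ for all $i$. The automaton decides $F$. Hence, by
Lemmas~\ref{lem:outcome} and~\ref{lem:dc}, the element $x_{v(y)}$ belongs to $J$ and
$\chi(x_{v(y)})=[y\in F]$. Therefore the word
\[\Gamma_m=\kappa\,(gxg^{-1})\,\kappa^{-1}\,(gx^{-1}g^{-1})\]
represents $z^{[y\in F]}$. Here $g^{-1}$ is spelt with $X_i$ in place of $X_i^{-1}$, which
is legitimate since $a^2=1$. Each variable occurs $8$ times, and the remaining
requirements of Definition~\ref{def:eval} are clear.
\end{proof}

\section{Reductions to the vertex groups}\label{sec:rounds}
We show that Proposition~\ref{prop:rounds} is optimal. The lower bound holds even
if short queries are free. So, in this section, an algorithm with input of
length $n$ may ask queries of length less than $n^{1/5}$ at any time, and only the
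longer queries have to be grouped into rounds.

\begin{theorem}\label{thm:rounds}
There is a finitely generated solvable group $A$, with decidable word problem,
for which the following holds. Every polynomial time algorithm with oracle
$\WP(A)$ which solves the word problem of $A^{\hnn}$, the word problem of $A^{\am}$, or
the non-elliptic conjugacy problem of $A^{\hnn}$, uses
$\Omega(\log n/\log\log n)$ rounds for infinitely many input lengths $n$.
\end{theorem}
\begin{proof}
We take $A=A_F$, as in Proposition~\ref{prop:hall}, and construct $F$ in stages. List
all pairs consisting of one of the three problems and an oracle algorithm with
a polynomial clock, each pair occurring infinitely often. A stage deals with one
pair. At its start only finitely many strings have had their membership in $F$
fixed. Strings which are never put into $F$ do not belong to it.

Choose a large integer $\ell$ and put
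\[N=2^\ell,\qquad k=\ell^2,\qquad d=\lfloor\ell/\log\ell\rfloor.\]
We require that $N$ exceeds the length of every string considered at earlier
stages. At this stage only strings of length $N$ will be put into $F$. Consider the
iteration with $y^{(0)}=0^k$, in which the $P_{j,i}$ are distinct strings of length
$N-k$. Let $w$ be the word given by Lemma~\ref{lem:iter}; it does not depend on $F$.
The input for the algorithm is $w$, or the pair $(tw,t)$ in the case of conjugacy.
By Lemma~\ref{lem:ta} the correct answer is ``yes'' exactly when the iteration has
value $0$. For large $\ell$ we have $(8k)^d\leq N^3$, so the input has length
$n\leq N^5$.

By Proposition~\ref{prop:hall}, each query is answered by inspecting a list of
strings which depends only on the query. Free queries inspect only strings
shorter than $N$, whose status is known. In total the algorithm inspects
$2^{O(\ell)}$ strings, and we take $\ell$ so large that their number is less than $2^k$.

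We run the algorithm and maintain the following condition. After $j$ rounds the
strings $y^{(0)},\ldots,y^{(j)}$ are fixed, and none of the strings $P_{j+1,i}\,y^{(j)}$
has been inspected. This holds for $j=0$. Suppose that it holds for some $j\leq d-2$,
and that the queries of round $j+1$ have been submitted. (If the algorithm has
halted, we treat the round as empty.) By counting, there is $y^{(j+1)}\in\{0,1\}^k$
such that no string $P_{j+2,i}\,y^{(j+1)}$ is inspected in any of the rounds
$1,\ldots,j+1$. Put $P_{j+1,i}\,y^{(j)}$ into $F$ precisely when $y_i^{(j+1)}=1$. Exclude
from $F$ all other inspected strings whose status is still open, and answer the
queries. The condition now holds for $j+1$.

After $d-1$ rounds the string $P_{d,1}\,y^{(d-1)}$, which determines the value of the
iteration, has not been inspected. If the algorithm gives an answer without a
further round, we fix the status of this string so that the answer is wrong.
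Otherwise it uses at least $d$ rounds on this input.

Later stages do not disturb this computation. So a correct algorithm uses at
least $d=\Omega(\log n/\log\log n)$ rounds at each of the infinitely many stages
devoted to it. The construction is effective and the lengths $N$ increase. Hence
$F$ is decidable, and so is $\WP(A)$.
\end{proof}

Recall that an $\NC^1$-Turing reduction is a uniform family of circuits, of
polynomial size and logarithmic depth, in which an oracle gate with $m$ inputs
contributes $\log m$ to the depth.

\begin{corollary}\label{cor:waack}
The word problems of $A^{\hnn}$ and $A^{\am}$ are not $\NC^1$-Turing reducible to
$\WP(A)$, the word problem of a free group and the membership problems for the
edge groups in $A$.
\end{corollary}
\begin{proof}
A membership query for a finite subgroup is a bounded number of word problem
queries, and the word problem of a free group can be solved directly in
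polynomial time. A path in such a circuit meets only a bounded number of oracle
gates with $\Omega(n^{1/5})$ inputs. So the circuit can be evaluated in a bounded
number of rounds, contrary to Theorem~\ref{thm:rounds}.
\end{proof}

\section{Space complexity of amalgamated products and HNN-extensions}\label{sec:space}
Fix a self-delimiting binary encoding of deterministic branching programs. Let
$F$ consist of the strings $Py$, where $P$ encodes a program with $k\geq1$ variables
which accepts $y\in\{0,1\}^k$. Then $F\in\LS$. Let $B$ be the finitely presented group
given by Theorem~\ref{thm:fp} for this language. Throughout this section
$\mathcal P$ denotes any one of the following three problems:
\[\WP(B^{\hnn}),\qquad\WP(B^{\am}),\qquad\text{non-elliptic conjugacy in }B^{\hnn}.\]
By Proposition~\ref{prop:space} they lie in $\NC$ and in $\DS(\log^2n)$.

\subsection{Speeding up iterated transductions}
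For rational $i\geq0$ and real $e\geq1$ let $\Pi(i,e)$ be the following statement.
\begin{quote}
For every length preserving logspace function $\Psi$ on $\{0,1\}^*$, any given bit of
$\Psi^T(y)$ can be computed from $y$ and $T$ in space $O(\ell^{\,e})$, provided that
$T\leq\ell^{\,i}$. Here $\ell=\log|y|$ and $|y|\geq4$.
\end{quote}
Composition of transducers shows that $\Pi(i,i+1)$ is true.

\begin{lemma}\label{lem:nc}
If $j\geq1$ is an integer and $\Pi(j-1,e)$ holds, then $\NC^j\subseteq\DS(\log^en)$.
\end{lemma}
\begin{proof}
Let $y$ encode a circuit of fan-in two, with a field for the value of each gate,
and let $c$ be a constant. The function $\Psi$ fills in the value of every gate from
which all paths towards the inputs meet a gate of known value within $c\ell$
steps. It leaves malformed strings unchanged. Depth-first search, storing the
current path as $O(\ell)$ bits, shows that $\Psi$ is a logspace function. For a
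language in $\NC^j$ and suitable $c$, start with the circuit in which only the inputs
have values. The output is known after $\lfloor\ell^{\,j-1}\rfloor$ applications of
$\Psi$, and $\ell=O(\log n)$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\mathcal P\in\DS(\log^\lambda n)$, where $\lambda\geq1$. If $\Pi(i,e)$ holds, with
$e$ rational, then for every rational $j\geq0$ so does
\[\Pi\bigl(i+j,\ \lambda\max\{e,j+1\}\bigr).\]
\end{lemma}
\begin{proof}
Let $k=|y|$ and $T\leq\ell^{\,i+j}$, and put $e'=\max\{e,j+1\}$. Write $T=T_1+\cdots+T_d$,
with all $T_\nu\leq\ell^{\,i}$ and $1\leq d=O(\ell^{\,j})$. By $\Pi(i,e)$, each bit of the map
$\Psi^{T_\nu}$ on $\{0,1\}^k$ is computed by a machine using space $O(\ell^{\,e})$. Its
configuration graph is a branching program in $k$ variables, of size
$2^{O(\ell^{\,e})}$, which can be printed in space $O(\ell^{\,e})$.

These programs form an iteration of width $k$ and depth $d$, starting at $y$. After
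reordering the programs of the last level, its value is the required bit of
$\Psi^T(y)$. We have $\log N=O(\ell^{\,e})$ and $d\log8k=O(\ell^{\,j+1})$. So
Lemmas~\ref{lem:iter} and~\ref{lem:ta} turn the iteration, in space $O(\ell^{\,e'})$, into
an instance of $\mathcal P$ of length $2^{O(\ell^{\,e'})}$. Running the algorithm for
$\mathcal P$ on this instance takes space $O(\ell^{\,\lambda e'})$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
The group $B$ is finitely presented and has word problem in $\LS$. For each of the
three problems $\mathcal P$ the following are equivalent.
\begin{enumerate}
\item\label{m1} $\mathcal P\in\LP$.
\item\label{m2} For every graph of groups with finite edge groups, whose vertex
groups have word problem in $\LP$, the word problem and the non-elliptic conjugacy
problem of the fundamental group lie in $\LP$.
\item\label{m3} $\NC\subseteq\LP$.
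\end{enumerate}
Moreover, if $\mathcal P\in\DS(\log^\lambda n)$ for some $\lambda\geq1$, then
\[\NC^j\subseteq\DS\bigl(\log^{\lambda(j+1)/2}n\bigr)\qquad\text{for all }j\geq1.\]
\end{theorem}
\begin{proof}
The first sentence is Theorem~\ref{thm:fp}. Proposition~\ref{prop:space} shows that
\ref{m3} implies \ref{m2}, and \ref{m1} is a special case of \ref{m2}.

Assume \ref{m1} and fix a rational $\delta>0$. We show by induction on $m$ that
$\Pi(m\delta,e)$ holds for all $e>1+\delta$. For $m=0$ this follows from $\Pi(0,1)$.
Suppose that it is true for $m$, and let $e>1+\delta$. Choose a rational $e'$ with
$1+\delta<e'<e$ and put $\lambda=e/e'>1$. Then $\mathcal P\in\DS(\log^\lambda n)$ and
$\Pi(m\delta,e')$ holds. Lemma~\ref{lem:step}, with $j=\delta$, gives $\Pi((m+1)\delta,e)$.
As $m$ and $\delta$ are arbitrary, $\Pi(i,e)$ holds for all $i$ and all $e>1$. Now
Lemma~\ref{lem:nc} gives \ref{m3}.

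For the last assertion put $i=(j-1)/2$. From $\Pi(i,i+1)$ and Lemma~\ref{lem:step} we
obtain $\Pi(2i,\lambda(i+1))$, that is, $\Pi(j-1,\lambda(j+1)/2)$. Apply Lemma~\ref{lem:nc}.
\end{proof}

If $\lambda<2$, then $\lambda(j+1)/2<j$ for large $j$. So the exponent $2$ in
Proposition~\ref{prop:space} cannot be lowered without improving the inclusion
$\NC^j\subseteq\DS(\log^jn)$ for all large $j$.

\begin{corollary}\label{cor:closure}
Suppose that the class of finitely presented groups with word problem in $\LS$ is
closed under HNN-extensions over subgroups of order two, or under amalgamation
with finite groups. Then, for every $\varepsilon>0$,
\[\mathsf{NL}\subseteq\NC\subseteq\DS(\log^{1+\varepsilon}n)\qquad\text{and}\qquad
\mathsf P\subseteq\DS(n^\varepsilon).\]
In particular $\mathsf P\neq\mathsf{PSPACE}$. On the other hand, if either closure
property fails, then $\LS\neq\NC$.
\end{corollary}
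\begin{proof}
The inclusion $\NC\subseteq\LP$ follows from Theorem~\ref{thm:main}. Given a language in
$\mathsf P$ and a rational $\varepsilon>0$, pad inputs of length $n$ to length
$n'=2^{\lceil n^{\varepsilon/2}\rceil}$. The running time is polylogarithmic in $n'$, so the
padded language lies in $\NC$. It can therefore be decided in space
$o(\log^2n')=o(n^\varepsilon)$. By the space hierarchy theorem
$\DS(n)\neq\mathsf{PSPACE}$, whence $\mathsf P\neq\mathsf{PSPACE}$. The final statement
follows from Proposition~\ref{prop:space}.
\end{proof}

For comparison, the general simulation of Williams \cite{Williams} places time $T$
in space $O(\sqrt{T\log T})$. Either closure property would place every polynomial
time bound below every polynomial space bound.

\end{document}
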